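\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}_\mu}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{One-Point Rigidity and a Ricci Curvature Gap\\ for Complete K\"ahler--Ricci Shrinkers}
\author{Claude}
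\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete K\"ahler--Ricci shrinker of dimension $n$ is the product of a Gaussian and a compact shrinker as soon as $\Ric>-\varepsilon_n g$ at one point, namely a highest critical point of the potential. The same conclusion holds if $\Ric\ge0$ outside a compact set.
\end{abstract}

\tableofcontents

\section{Introduction}

Singularities of the Ricci flow are studied through their blow-up limits, and at Type I points these limits are Ricci shrinkers \cite{EMT}. A Ricci shrinker is a connected complete Riemannian manifold $(X,g)$ with a function $f$ such that
\[
\Ric+\nabla^2f=g .
\]
It is a K\"ahler--Ricci shrinker if $g$ is K\"ahler, in which case $\nabla f$ is real holomorphic.

In complex dimension two the noncompact examples are $\CC^2$, $\PP^1\times\CC$, the FIK shrinker and the BCCD shrinker \cite{FIK,CDS,CCD,BCCD,LW}. In all dimensions, Sun--Zhang \cite{SZ} showed that $X$ carries a polarized Fano fibration $\pi:X\to Y$ over an affine cone. In particular the critical set of $f$ is compact. Much of the work on the curvature of shrinkers is organized around the following problem.

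\begin{question}\label{q}
Is a Ricci shrinker with positive Ricci curvature necessarily compact?
\end{question}

The answer is yes under nonnegative sectional curvature \cite{MW}, nonnegative bisectional curvature \cite{Ni}, and some weaker conditions of this type \cite{LN}. Xu--Zhang \cite{XZ1} settled the question for K\"ahler surfaces and for toric shrinkers. They then proved in \cite{XZ2} that every K\"ahler--Ricci shrinker with $\Ric\ge0$ \emph{splits}, by which we shall mean that it is holomorphically isometric to $\CC^k\times N$, with $k\ge0$, $\CC^k$ Gaussian and $N$ a compact shrinker. Shi--Xu \cite{SX} gave a second proof.

Both proofs of this splitting theorem use $\Ric\ge0$ on the whole manifold. They do not say where, or by how much, the Ricci curvature of a shrinker that does not split is negative. For the BCCD shrinker and several other examples, a negative eigenvalue was found at a zero of $\nabla f$ in \cite{XZ1}. We show that this always happens, at points that can be named in advance, and with a uniform bound.

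\begin{definition}[Top point]
A top point of a K\"ahler--Ricci shrinker is a critical point $q$ of $f$ at which $f$ takes its largest critical value. We write $E_q\subset T_qX$ for the sum of the eigenspaces of $\nabla^2f$ with positive eigenvalue.
\end{definition}

\begin{theorem}[Ricci Gap and Splitting]\label{main}
For every $n$ there is $\varepsilon_n>0$ with the following property. A complete K\"ahler--Ricci shrinker $(X^n,g,J,f)$ splits if either
\begin{enumerate}
\item $\Ric>-\varepsilon_ng$ on $E_q$ for one top point $q$; or
\item $\Ric\ge0$ outside a compact set.
\end{enumerate}
\end{theorem}

Each of the two statements contains the splitting theorem of \cite{XZ2}.

\begin{corollary}\label{cor}
Let $X$ be a complete K\"ahler--Ricci shrinker.
\begin{enumerate}
\item If $\Ric>0$ at one top point, or outside a compact set, then $X$ is compact.
\item If $\Ric(\nabla f,\nabla f)\ge0$ near one top point, then $X$ splits.
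\item If $X$ does not split, then $\Ric$ has mixed signature at every top point, and it has a negative eigenvalue along a sequence of points going to infinity.
\end{enumerate}
\end{corollary}

Since $\nabla R=2\Ric(\nabla f)$, the second item includes the rigidity of K\"ahler--Ricci shrinkers of constant scalar curvature \cite{HLOWZ,XZ2}. Theorem~\ref{main} is assembled from three results. The first is an inequality that requires no curvature hypothesis.

\begin{theorem}[Trace Inequality]\label{trace}
Let $q$ be a top point of a noncompact complete K\"ahler--Ricci shrinker $X$. Then $j=\dim_\CC E_q\ge1$ and
\[
\tr\bigl(\Ric|_{E_q}\bigr)\le0 .
\]
Moreover, $\Ric\ge0$ on $E_q$ if and only if $X$ splits, and then the Gaussian factor is $\CC^j$.
\end{theorem}

The second shows that one conical region at infinity is enough. Here $\Phi_s$ is the flow of $\nabla f$.

\begin{theorem}[Rigidity at Infinity]\label{infty}
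Let $X$ be a noncompact complete K\"ahler--Ricci shrinker and $U\subset Y$ a nonempty open set in the analytic topology. If $\Ric\ge0$ on $\Phi_s(\pi^{-1}(U))$ for all $s\ge0$, then $X$ splits.
\end{theorem}

The third turns the sign condition into a gap.

\begin{theorem}[Finiteness]\label{finite}
For each $n$, only finitely many numbers occur as eigenvalues of $\Ric$ at critical points of $f$ on complete K\"ahler--Ricci shrinkers of dimension $n$.
\end{theorem}

The method of \cite{XZ1} is to find a regular function whose differential is nonzero at a zero of $\nabla f$, and to apply the spectral gap to it. Such functions are hard to produce in general. On the total space of a negative line bundle over a Fano manifold, their existence is an effective nonvanishing problem. We use pluri-anticanonical sections instead. The unstable manifold of a top point is a closed copy of $\CC^j$, so all monomials on it extend to such sections. This bounds from below the average vanishing order of sections along the stable manifold, while the shrinker equation bounds it from above.

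The upper bound is a case of the valuative inequality of K-stability \cite{Fu,Li}. We prove it directly, following Berman's use of the Ding functional \cite{Be} and Berndtsson's convexity theorem \cite{B2}, with a ray and contact sets of the kind studied in \cite{PS,RWN}. K-polystability of noncompact shrinkers is due to Esparza--Zhang \cite{EZ}. Counting sections by leading exponents comes from the theory of Okounkov bodies \cite{LM}. The first half of the proof of Theorem~\ref{infty} is the volume identity of \cite{XZ2}, which we localize over the base. The global Bochner argument that follows it there is replaced by Theorem~\ref{trace}. Theorem~\ref{finite} uses the scalar curvature bound of Li--Zhang \cite{LZ}, the theorem of \cite{EZ}, and effective very ampleness in the way of Zhang \cite{Zh}. These three inputs are not needed for Theorems~\ref{trace} and~\ref{infty}.

Our constant $\varepsilon_n$ is not effective. We do not settle Question~\ref{q} for non-K\"ahler shrinkers, nor the question in \cite{XZ2} of whether $\Ric\ge0$ forces $\Ric>0$ on the compact factor.

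Section~2 collects background. Section~3 proves the trace inequality, and Section~4 the splitting statement of Theorem~\ref{trace}. Sections~5 and~6 prove Theorems~\ref{infty} and~\ref{finite}. Section~6 also deduces the main theorem and compares it with the known surfaces.

\section{Preliminaries}

\subsection{Ricci shrinkers}

Throughout, $n$ is the complex dimension and $\omega$ is the K\"ahler form. We normalize $f$ so that
\[
R+|\nabla f|^2=2f,\qquad R+\Delta f=2n .
\]
Put $d\mu=e^{-f}dV$, $\dv V=\operatorname{div}V-V(f)$ and $\Delta_f=\dv\nabla$. Unless otherwise indicated, integrals and $L^2$ norms are taken with respect to $\mu$, and $\fint$ denotes the average. Since $R\ge0$ \cite{Ch}, we have
\begin{equation}\label{basic}
|\nabla f|^2\le2f,\qquad \Delta_ff=2n-2f,\qquad 0\le f\circ\Phi_s\le e^{2s}f\quad(s\ge0).
\end{equation}
By \cite{CZ,HM}, $f$ is proper with quadratic growth, all its powers are integrable, and $\mu(X)\le C(n)$. The operator $\Delta_f$ has discrete spectrum \cite{ChZ}. Let $T$ be the compact torus of holomorphic isometries generated by $\xi=J\nabla f$.

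The next lemma gathers known facts about eigenfunctions.

\begin{lemma}\label{spec}
Let $\phi\in L^2$ be nonconstant with $-\Delta_f\phi=\alpha\phi$.
\begin{enumerate}
\item $\nabla\phi,\nabla^2\phi\in L^2$ and $\int|\nabla^2\phi|^2=(\alpha-1)\int|\nabla\phi|^2$.
\item $|\nabla\phi|\le C(1+f)^{(\alpha-1)/2}$.
\item If $\phi$ is real and $T$-invariant, then $\alpha\ge2$. If $\alpha=2$, then $\nabla\phi$ is real holomorphic.
\end{enumerate}
Every holomorphic function with $\nabla f(\phi)=\alpha\phi$, $\alpha>0$, lies in $L^2$ and satisfies $-\Delta_f\phi=\alpha\phi$.
\end{lemma}

\begin{proof}
The first item is the integrated Bochner formula \cite[Proposition 3.2]{XZ1}.

For the second, let $\gamma=\alpha-1\ge0$. The Bochner and Kato inequalities give $\Delta_f|\nabla\phi|\ge-\gamma|\nabla\phi|$. With $c=n+\gamma+1$, the function $b=(f-c)^{\gamma/2}$ satisfies $\Delta_fb\le-\gamma b$ on $\{f\ge2c\}$, by \eqref{basic}. Fix $\Lambda>2c$, and choose $C$ with $|\nabla\phi|<Cb$ on $\{f=\Lambda\}$. Let $\zeta=(|\nabla\phi|-Cb)_+$ on $\{f\ge\Lambda\}$, extended by zero. Then $\int|\nabla\zeta|^2\le\gamma\int\zeta^2$. On the other hand, integrating $\zeta^2\Delta_ff$ by parts gives $\int(f-2n)\zeta^2\le2\int|\nabla\zeta|^2$. Since $\Lambda>2n+2\gamma$, we get $\zeta=0$.

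For the third, let $K=J\nabla\phi$, and write $\nabla^2\phi=H^++H^-$ for the $J$-invariant and anti-invariant parts. Invariance gives $\dv K=0$. Hence
\[
\dv(\nabla_KK)=\tr(\nabla K\circ\nabla K)+(\Ric+\nabla^2f)(K,K)=|H^-|^2-|H^+|^2+|\nabla\phi|^2 .
\]
Integrating and using the first item, we get $2\int|H^-|^2=(\alpha-2)\int|\nabla\phi|^2$.

Finally, let $\phi$ be holomorphic of weight $\alpha$. The divergence theorem for $|\phi|^2\nabla f$ gives $\int_{\{f\le c\}}(f-n-\alpha)|\phi|^2\le0$ for all large $c$, so $\phi\in L^2$.
\end{proof}

\subsection{Polarized Fano fibration and top points}

\begin{theorem}\cite[Theorem 3.1]{SZ}\label{SZ}
A K\"ahler--Ricci shrinker $X$ is a quasi-projective variety on which the complexified torus $T_\CC$ acts algebraically. Its ring $R_X$ of regular functions is finitely generated, and $\pi:X\to Y=\operatorname{Spec}R_X$ is a surjective projective morphism with connected fibers. The line bundle $L=-K_X$ is $\pi$-ample. The ring $R_X$ is a direct sum of eigenspaces of $\nabla f$, and nonconstant eigenfunctions have positive weight.
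\end{theorem}

We call these eigenfunctions homogeneous. The critical set of $f$ lies in the fiber over the unique fixed point $o\in Y$.

Fix a top point $q$. Choose holomorphic coordinates $z$ on the polydisc $\{|z_i|<3\}$, centered at $q$, in which $T$ acts diagonally. Then
\[
\Phi_s(z)=(e^{w_1s}z_1,\dots,e^{w_ns}z_n),\qquad w_1,\dots,w_j>0\ge w_{j+1},\dots,w_n .
\]
The $w_i$ are the eigenvalues of $\nabla^2f$ on $T^{1,0}_qX$. So the Ricci eigenvalues at $q$ are $1-w_i$, and $f(q)=n-\sum_iw_i$. Write $z=(z',z'')\in\CC^j\times\CC^{n-j}$, $\mathbf e=\partial_{z_1}\wedge\dots\wedge\partial_{z_n}$, and
\[
A=w_1+\dots+w_j .
\]
The trace inequality is the statement $A\ge j$.

The measure $\mu$ is a Hermitian metric on $L$ with curvature $\omega$. A nonzero holomorphic section $\sigma$ of $L^m$, $m\ge1$, is \emph{homogeneous} if it is an eigenvector of $T$. Since $\dv\nabla f=2n-2f$, such a section satisfies
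\begin{equation}\label{level}
\nabla f(\log|\sigma|^2)=2m(\tau-f)
\end{equation}
for a constant $\tau=\tau(\sigma)$, which we call its \emph{level}. The level determines the character of $\sigma$. For every monomial $z^a\mathbf e^m$ in the Taylor expansion of $\sigma$, the level equals
\begin{equation}\label{tau}
\tau_m(a)=f(q)+\frac1m\sum_{i=1}^nw_ia_i .
\end{equation}
The same formula holds at any other critical point.

\begin{lemma}\label{unstable}
Suppose that $X$ is noncompact. Then $j\ge1$, and the unstable manifold $W=\{p:\lim_{s\to-\infty}\Phi_s(p)=q\}$ is a closed subvariety isomorphic to $\CC^j$. There is $m_0\ge1$ such that, for every $a\in\NN^j\times\{0\}$, some homogeneous section of $L^{m_0}$ restricts to $z^a\mathbf e^{m_0}$ on $\{z''=0\}$.
\end{lemma}

\begin{proof}
If $j=0$, an open set of points has bounded forward orbits. Every function of positive weight then vanishes, so $Y$ is a point and $X$ is compact. Hence $j\ge1$.

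The set $W$ is the union of the sets $\Phi_s(B)$, where $B$ is a small closed ball in $\{z''=0\}$. We have $f>f(q)$ on $\partial B$, and $f$ is proper and has no critical value above $f(q)$. Hence, for each $c$, the set $W\cap\{f\le c\}$ lies in a single $\Phi_s(B)$, and $W$ is closed. It is the Bia{\l}ynicki-Birula cell \cite{BB} of $q$ for any one-parameter subgroup of $T_\CC$ whose weights at $q$ have the same signs as the $w_i$. So it is a subvariety isomorphic to $\CC^j$.

Since $Y$ is affine, Serre vanishing shows that $H^0(X,L^{m_0})\to H^0(W,L^{m_0})$ is onto for large $m_0$. Fix such an $m_0$. Choose a section whose restriction agrees with $z^a\mathbf e^{m_0}$ to high order at $q$, and take its component of level $\tau_{m_0}(a)$. Only finitely many monomials in $z'$ have this level, so the component has the required restriction.
\end{proof}

\subsection{Complex analytic preliminaries}

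Let $B_m=\sum_i|\sigma_i|^2$, where $\{\sigma_i\}$ is an orthonormal basis of the $L^2$ holomorphic sections of $L^m$. The metric $g$ is complete and $\Ric(\omega)+\ddb f=\omega$. So the Bergman kernel expansion \cite[Theorem 6.1.1]{MM} applies, and gives
\begin{equation}\label{berg}
(2\pi/m)^nB_m\longrightarrow e^f\qquad\text{locally uniformly on }X.
\end{equation}

We also need the following form of Berndtsson's convexity theorem.

\begin{proposition}\label{convex}
Let $\psi_t(p)\ge0$ be a locally bounded $T$-invariant function on $(0,\infty)\times X$. Suppose that $\psi_{\operatorname{Re}\zeta}(p)$ is $\omega$-plurisubharmonic in $(\zeta,p)$. Then $\cF(t)=-\log\fint e^{-\psi_t}$ is convex.
\end{proposition}

\begin{proof}
The function $\psi_t(p)$ is convex in $t$, so $\cF$ is continuous. Let $D$ be a disc in the right half-plane with center $\zeta_0$. Removing from $X$ the zero divisor of a regular section of a power of $L$ leaves an affine manifold $M$, and $e^{-\psi}\mu$ is a semipositively curved metric on $L$ over $D\times M$.

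Regard the function $1$ on $\{\zeta_0\}\times M$ as a section of $K_M\otimes L$. The optimal $L^2$ extension theorem on Stein manifolds \cite{GZ} extends it to a holomorphic function $h$ on $D\times M$ with
\[
\frac1{|D|}\int_D\Bigl(\int_M|h|^2e^{-\psi}d\mu\Bigr)\le\int_Me^{-\psi_{\operatorname{Re}\zeta_0}}d\mu .
\]
Being locally square integrable, $h$ extends to $D\times X$. Averaging over $T$ preserves the inequality. A $T$-invariant holomorphic function on $X$ is constant along $\Phi_s$, so it attains its maximum modulus and is constant. Thus we may assume that $h=h(\zeta)$, with $h(\zeta_0)=1$. Jensen's inequality and the subharmonicity of $\log|h|^2$ now show that $\cF(\operatorname{Re}\zeta_0)$ is at most the mean of $\cF(\operatorname{Re}\zeta)$ over $D$.
\end{proof}

\section{The Trace Inequality at a Top Point}

\subsection{Homogeneous sections}

In this subsection $X$ may be compact. For $a\in\NN^n$ put
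\[
v(a)=w_1a_1+\dots+w_ja_j .
\]
Order $\NN^n$ first by $v(a)$, then by $a_{j+1}+\dots+a_n$, and then lexicographically. This is a well-ordering compatible with addition. Let $\nu(\sigma)$ be the least exponent in the Taylor expansion of $\sigma$ at $q$, and put $v(\sigma)=v(\nu(\sigma))$. Let $H_m^{\le\Lambda}$ be the span of the homogeneous sections of $L^m$ of level at most $\Lambda$.

\begin{lemma}\label{sections}
Let $\sigma$ be a homogeneous section of $L^m$ of level $\tau$.
\begin{enumerate}
\item $|\sigma|$ attains its supremum, at a point where $f=\tau$. In particular $\tau\ge0$.
\item $v(\sigma)\le Cm(1+\tau)$, and $\dim H_m^{\le\Lambda}\le Cm^n(1+\Lambda)^n$.
\item If $\int|\sigma|^2=1$ and $\tau\le\Lambda$, then
\[
\sup|\sigma|^2\le C_\Lambda m^n,\qquad \Bigl|\int e^{-f}|\sigma|^2-e^{-\tau}\Bigr|\le C_\Lambda m^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{level}, $|\sigma|$ increases along the backward flow as long as $f>\tau$. So the supremum is attained on the compact set $\{f\le\max(\tau,f(q)+1)\}$. At a maximum point \eqref{level} gives $f=\tau$.

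2. The set $K=\{f\le f(q)+1\}$ is compact and connected, and lies in the interior of $\Phi_1(K)$. Normalize $\sup_K|\sigma|=1$. By \eqref{level}, the $\omega$-plurisubharmonic function $\log|\sigma|^2/(m(1+\tau))$ is at most $2$ on $\Phi_1(K)$, and its maximum on $K$ is $0$. Such functions form a relatively compact family in $L^1_{\rm loc}$, so their Lelong numbers at $q$ are bounded. Thus $\ord_q\sigma\le Cm(1+\tau)$, which bounds $v(\sigma)$. Sections of different levels have no Taylor monomial in common. Hence $H_m^{\le\Lambda}$ injects into the jets of order $Cm(1+\Lambda)$ at $q$.

3. The first bound follows from item 1 and \eqref{berg}. Put $\bar\tau=(m\tau+n)/(m+1)$. Then $\dv(|\sigma|^2\nabla f)=2(m+1)(\bar\tau-f)|\sigma|^2$. Integrating against $1$ and against $f-\bar\tau$ gives
\[
\int f|\sigma|^2=\bar\tau,\qquad 2(m+1)\int(f-\bar\tau)^2|\sigma|^2=\int|\nabla f|^2|\sigma|^2\le2\bar\tau .
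\]
The second bound follows, since $e^{-x}$ is $1$-Lipschitz for $x\ge0$.
\end{proof}

Let $\Gamma_m\subset\NN^n$ be the set of all $\nu(\sigma)$, with $\sigma$ a homogeneous section of $L^m$. Different levels are orthogonal. Applying Gram--Schmidt in each level, we obtain an orthonormal basis $\{\sigma_a\}_{a\in\Gamma_m}$ of the $L^2$ holomorphic sections, with $\sigma_a$ homogeneous and $\nu(\sigma_a)=a$. For $I\subset\NN^n$ define
\[
M_m(I)=\Bigl(\frac{2\pi}m\Bigr)^n\sum_{a\in I}e^{-\tau_m(a)} .
\]
For $I\subset\Gamma_m$ let $B_I^\Lambda$ be the sum of $|\sigma_a|^2$ over those $a\in I$ with $\tau_m(a)\le\Lambda$.

\begin{lemma}\label{count}
\begin{enumerate}
\item On any compact set, $(2\pi/m)^nB^\Lambda_{\Gamma_m}\to e^f$ uniformly if $\Lambda$ is large enough.
\item Let $I_m\subset\Gamma_m$ and let $Z\subset X$ be a Borel set. If $m^{-n}B^\Lambda_{I_m}(p)\to0$ for every $\Lambda$ and every $p\notin Z$, then $\limsup M_m(I_m)\le\mu(Z)$.
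\item $M_m(\Gamma_m)\to\mu(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda\ge f(\Phi_1(p))+1$, then by \eqref{level} the terms of level greater than $\Lambda$ contribute at most $e^{-2m}B_m(\Phi_1(p))$ to $B_m(p)$. This proves item 1.

By Lemma~\ref{sections}(2), the levels greater than $\Lambda$ contribute to $M_m(\Gamma_m)$ an amount that tends to $0$ as $\Lambda\to\infty$, uniformly in $m$. By Lemma~\ref{sections}(3), the remaining part of $M_m(I_m)$ equals
\[
(2\pi/m)^n\int e^{-f}B^\Lambda_{I_m}+o(1).
\]
The region $\{f>c\}$ contributes at most $C_\Lambda e^{-c}$ to this. On $\{f\le c\}$ the normalized integrand is at most $1+o(1)$, uniformly, by \eqref{berg}. Item 2 now follows from Fatou's lemma. Item 3 follows from item 2 with $Z=X$, together with item 1.
\end{proof}

\subsection{A lower bound for vanishing orders}

From now until the end of Section~5, $X$ is noncompact. Let
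\[
G(\lambda)=\int_\lambda^\infty\frac{x^{j-1}e^{-x}}{(j-1)!}\,dx .
\]
This is the probability that a sum of $j$ independent standard exponential variables is at least $\lambda$. Note that $\int_0^\infty G=j$.

\begin{proposition}\label{harris}
For $\lambda>0$ let $I_m(\lambda)=\{a\in\Gamma_m:v(a)\ge m\lambda\}$. Then
\[
\liminf_{m\to\infty}M_m(I_m(\lambda))\ge G(\lambda)\mu(X).
\]
\end{proposition}

\begin{proof}
Let $a\in\NN^j\times\{0\}$ and take the section given by Lemma~\ref{unstable}. Any other exponent $b$ in its expansion has $b''\ne0$ and $\sum_iw_ib_i=v(a)$. Since $w_i\le0$ for $i>j$, we get $v(b)\ge v(a)$, and so $b>a$. Thus $a\in\Gamma_{m_0}$. Multiplying sections, we find
\[
\Gamma_m':=\Gamma_{m-m_0}+(\NN^j\times\{0\})\subset\Gamma_m .
\]
The set $\Gamma'_m$ contains $\Gamma_{m-m_0}$, and $\tau_m-\tau_{m-m_0}=O(1/m)$ on bounded ranges of levels. So Lemma~\ref{count}(3) gives $M_m(\Gamma'_m)\to\mu(X)$.

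Fix $a''\in\NN^{n-j}$. As a function of $a'\in\NN^j$, the weight $e^{-\tau_m(a',a'')}$ is proportional to a product probability measure $\mathbf P_m(a')=c_me^{-v(a')/m}$. The slice $\{a':(a',a'')\in\Gamma_m'\}$ and the set $\{v\ge m\lambda\}$ are both increasing subsets of $\NN^j$. By Harris' inequality \cite{Ha}, increasing sets are positively correlated under a product measure. Summing over $a''$, we obtain
\[
M_m(I_m(\lambda))\ge\mathbf P_m(v\ge m\lambda)\,M_m(\Gamma'_m).
\]
Under $\mathbf P_m$ the variables $w_ia_i/m$, $i\le j$, are independent and converge in law to standard exponential variables. Hence $\mathbf P_m(v\ge m\lambda)\to G(\lambda)$.
\end{proof}

\subsection{Proof of the trace inequality}

On $(0,\infty)\times X$, let $\psi_t(p)$ be the upper semicontinuous regularization of
\[
\sup\Bigl\{\frac{\log|\sigma(p)|^2+t\,v(\sigma)}m:\ m\ge1,\ \sigma\text{ a homogeneous section of }L^m,\ \sup|\sigma|=1\Bigr\}.
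\]

\begin{lemma}\label{ray}
There is a constant $C$ such that, for all $t>0$,
\begin{enumerate}
\item $t\max(0,f-f(q))\le\psi_t\le Ct+(e^{Ct}-1)f$;
\item $\psi_t\le C$ on $P_t=\{|z_i|<e^{-w_it/2}\text{ for }i\le j,\ |z_i|<1\text{ for }i>j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be as in the definition. Integrating \eqref{level} from $0$ to $s\geq0$ and using \eqref{basic}, we get $m^{-1}\log|\sigma|^2\le-2s\tau+(e^{2s}-1)f$. Since $v(\sigma)\le Cm(1+\tau)$, the choice $s=Ct/2$ gives the upper bound in item 1.

Fix $p$. By Lemmas~\ref{count}(1) and~\ref{sections}, for large $m$ there is a homogeneous section $\sigma_m$ of $L^m$ with $\sup|\sigma_m|=1$ and $|\sigma_m(p)|^2\ge cm^{-n}$. Integrating \eqref{level} backward from $p$ for an arbitrarily short time shows that $\liminf\tau(\sigma_m)\ge f(p)$. By \eqref{tau} we have $v(\sigma_m)\ge m\max(0,\tau(\sigma_m)-f(q))$. The lower bound follows.

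For item 2, write $\sigma=\sum c_az^a\mathbf e^m$. The Cauchy estimates give $|c_a|\le C^m2^{-|a|}$. On $P_t$, each monomial that occurs satisfies $|z^a|\le e^{-tv(\sigma)/2}$. Hence $|\sigma|^2\le C^me^{-tv(\sigma)}$ there.
\end{proof}

Thus $\psi$ satisfies the hypotheses of Proposition~\ref{convex}. It is convex in $t$ and tends to $0$ as $t\to0$. So $\psi_t/t$ decreases, as $t\downarrow0$, to a $T$-invariant Borel function $u$, and
\begin{equation}\label{ubound}
\max(0,f-f(q))\le u\le\psi_t/t\le C(1+f)\qquad(0<t\le1).
\end{equation}

\begin{proposition}\label{ineq}
We have $\mu(\{u\ge\lambda\})\ge G(\lambda)\mu(X)$ for all $\lambda>0$, and $\cF(t)\le At$ for all $t>0$. Consequently
\[
j\le\fint u\le A .
\]
\end{proposition}

\begin{proof}
Suppose that $u(p)<\lambda$, and choose $t$ with $\psi_t(p)<t\lambda$. For $a\in I_m(\lambda)$ of level at most $\Lambda$, the definition of $\psi$ and Lemma~\ref{sections}(3) give
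\[
|\sigma_a(p)|^2\le C_\Lambda m^ne^{m(\psi_t(p)-t\lambda)} .
\]
So Lemma~\ref{count}(2) applies with $Z=\{u\ge\lambda\}$. Together with Proposition~\ref{harris}, it gives the first claim. Integrating in $\lambda$ yields $\fint u\ge j$.

Since $\mu(P_t)\ge ce^{-At}$, Lemma~\ref{ray}(2) gives $\cF(t)\le At+C$. The function $\cF$ is convex and $\cF(0+)=0$, so $\cF(t)\le At$. By \eqref{ubound} and dominated convergence, $\cF'(0+)=\fint u$. Hence $\fint u\le A$.
\end{proof}

Since $\tr(\Ric|_{E_q})=2(j-A)$, this proves the inequality in Theorem~\ref{trace}.

\section{The Equality Case and Gaussian Splitting}

If $X=\CC^k\times N$ splits, then $E_q$ is the tangent space of the Gaussian factor, and $\Ric$ vanishes on it. Conversely, assume throughout this section that $\Ric\ge0$ on $E_q$, that is, $w_i\le1$ for $i\le j$. Proposition~\ref{ineq} then forces
\begin{equation}\label{equal}
w_1=\dots=w_j=1,\qquad \fint u=j,\qquad \mu(\{u\ge\lambda\})=G(\lambda)\mu(X).
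\end{equation}
Since $\cF$ is convex with $\cF'(0+)=j$ and $\cF(t)\le jt$, we also have $\cF(t)=jt$.

\subsection{A circle action}

\begin{proposition}\label{eigen}
The function $u$ agrees almost everywhere with a smooth function, again denoted by $u$, such that $\Delta_fu=2j-2u$. The vector field $\nabla u$ is real holomorphic and complete.
\end{proposition}

\begin{proof}
Put $y_t=\psi_t-jt$, so that $\fint e^{-y_t}=1$. For $t\le1$ we have $y_t\ge-j$ and $|y_t|\le Ct(1+f)$. By dominated convergence, as $t\to0$,
\begin{equation}\label{var}
\frac2{t^2}\int(\psi_t-tu)=\frac2{t^2}\int y_t=\frac2{t^2}\int(e^{-y_t}-1+y_t)\longrightarrow\int(u-j)^2 .
\end{equation}

Let $V$ be a smooth compactly supported vector field on $X$. Evaluate the positive current $\omega+\ddb\psi$ on the complex line spanned by $\partial_t+V$. This gives, in the sense of distributions,
\[
\partial_t^2\psi+2V(\partial_t\psi)+\nabla^2\psi(V,V)+\nabla^2\psi(JV,JV)+2|V|^2\ge0 .
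\]
Integrate over $X$ and move the space derivatives onto $V$. We obtain
\[
a_0''-2a_1'+a_2+2\int|V|^2\ge0 ,
\]
where $a_0=\int\psi_t$, $a_1=\int\psi_t\dv V$, and $a_2$ is the integral of $\psi_t$ against a fixed test function. As $t\to0$ we have $a_0=t\int u+o(t)$, $a_1=t\int u\dv V+o(t)$ and $a_2=O(t)$. Integrating twice in $t$ and comparing with \eqref{var}, we find
\[
\int(u-j)^2\ge2\int u\dv V-2\int|V|^2 .
\]
Since $V$ is arbitrary, $u\in W^{1,2}$ and $\int|\nabla u|^2\le2\int(u-j)^2$.

The function $u-j$ is $T$-invariant and has mean zero. Expand it in $T$-invariant eigenfunctions. By Lemma~\ref{spec}(3), it is an eigenfunction with eigenvalue $2$, and its gradient is holomorphic. The gradient has at most linear growth by Lemma~\ref{spec}(2), so it is complete.
\end{proof}

By \eqref{ubound}, the smooth function $u$ is nonnegative and proper, and $u\ge f-f(q)$. Also $u\le\psi_t/t\le C/t$ on $P_t$, so $u$ vanishes on $\{z'=0\}$ near $q$. Hence at $q$ the form $\nabla^2u$ is nonnegative, it contains $E_q^\perp$ in its kernel, and $\nabla^2u\ge\nabla^2f=g$ on $E_q$. Its trace is $\Delta_fu(q)=2j$. Therefore $\nabla^2u(q)$ is the orthogonal projection onto $E_q$.

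It follows that the Killing field $J\nabla u$ generates a circle action of period $2\pi$. This action commutes with $T$ and extends to $\CC^*$. The function $u$ is a proper Morse--Bott function with even indices, so
\[
N=u^{-1}(0)
\]
is a connected compact complex submanifold, of codimension $j$. The circle acts on its normal bundle $\cN$ with weight one. Let $X'$ be the open set of points $p$ with $\lim_{\lambda\to0}\lambda\cdot p\in N$. Differentiating the orbit map at $\lambda=0$ identifies $X'$ equivariantly with the total space of $\cN$. Linearizing the circle and $T$ together at $q$, we see that the fiber $\cN_q$ is $W$, and that $\nabla u=\nabla f$ along $W$.

\subsection{Triviality of the normal bundle}

\begin{proposition}\label{trivial}
We have $X'=X$, and $\cN$ is holomorphically trivial.
\end{proposition}

\begin{proof}
Since $W$ is closed, $W\cap\pi^{-1}(o)$ is a compact cone in $W\cong\CC^j$. So it equals $\{q\}$. Take powers of homogeneous generators of $R_X$, and then general linear combinations. This gives homogeneous functions $\phi_1,\dots,\phi_j$ of a common weight $\ell\in\NN$ whose only common zero on $W$ is $q$. Replace each $\phi_i$ by its Fourier component of weight $\ell$ for the circle action. This does not change $\phi_i|_W$, and it makes $\phi_i$ invariant under $J\nabla h$, where $h=f-u$.

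On $X'$ the $\phi_i$ are sections of $\operatorname{Sym}^\ell\cN^*$. Their fiberwise resultant is a $J\nabla h$-invariant section of $(\det\cN^*)^{\ell^j}$ that does not vanish at $q$. Let $\mathcal D\ge0$ be its divisor. We claim that $\mathcal D=0$.

For small $\lambda>0$, the symplectic quotient $(u^{-1}(\lambda)/S^1,\omega_\lambda)$ is the bundle $\varpi:\PP(\cN)\to N$ of lines in $\cN$. The density at $\lambda$ of the measure $u_*(e^{-h}dV)=e^\lambda u_*\mu$ is $2\pi\int_{\PP(\cN)}e^{\omega_\lambda-h}$. We compute this integral in cohomology equivariant for $J\nabla h$. By the Duistermaat--Heckman theorem \cite{DH},
\[
[\omega_\lambda-h]=\varpi^*[\omega-h]+2\pi\lambda\,c_1(\mathcal O(1)).
\]
We have $\varpi_*c_1(\mathcal O(1))^{j-1}=1$ and $\varpi_*c_1(\mathcal O(1))^j=c_1(\cN^*)$. So the density equals
\[
\frac{(2\pi)^j\lambda^{j-1}}{(j-1)!}\int_Ne^{\omega-h}+\frac{(2\pi)^{j+1}\lambda^j}{j!}\int_Nc_1(\cN^*)\,e^{\omega-h}+O(\lambda^{j+1}).
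\]
By \eqref{equal}, it also equals $\mu(X)\lambda^{j-1}/(j-1)!$. So the second integral vanishes. The resultant is invariant, so the equivariant class of $\mathcal D$ is $\ell^jc_1(\cN^*)$. Hence $\int_{\mathcal D}e^{-h}e^{\omega}=0$, which proves the claim.

Thus the $\phi_i$ have no common zero on $\cN$ outside the zero section, and $(\phi_1,\dots,\phi_j):X'\to\CC^j$ is proper. These functions are defined on all of $X$, so $X'$ is closed, and $X'=X$.

Furthermore, $\mathcal O(\ell)$ is globally generated on $\PP(\cN)$, and $\det\cN$ is torsion. So $\cN^*$ is nef with $c_1=0$, that is, numerically flat. By \cite[Theorem 1.18]{DPS}, it has a filtration by subbundles with Hermitian flat quotients. The manifold $N$ is Fano, because $-K_N=L|_N\otimes\det\cN^*$. So it is simply connected and $H^1(N,\mathcal O)=0$. Hence $\cN$ is trivial.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{trace}]
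The space $H^0(N,\cN^*)$ is a $j$-dimensional space of holomorphic functions on $X$, preserved by $\nabla f$. Restriction to $W$ is injective on it, and $\nabla f=\nabla u$ along $W$. So each of its elements satisfies $\nabla f(\phi)=\phi$. By Lemma~\ref{spec}, these functions have vanishing Hessian. A basis with orthonormal differentials gives a holomorphic isometry $X\cong\CC^j\times N$, where the compact manifold $N$ is their common zero set. The shrinker equation then splits into the Gaussian equation on $\CC^j$ and a shrinker equation on $N$.
\end{proof}

\section{Ricci Curvature at Infinity}

In this section we prove Theorem~\ref{infty}. We use the following lemma of Xu--Zhang.

\begin{lemma}\cite[Lemma 3.4]{XZ2}\label{XZ}
Let $(Z^{d+k},\omega)$ be K\"ahler, and let $\pi:Z\to U$ be a proper holomorphic submersion onto a ball in $\CC^k$, with connected fibers of volume $V_F$. Let $b$ be a continuous plurisubharmonic function on $U$ such that $\beta=\ddb b$ has locally bounded coefficients. Let $\omega_i=\epsilon_i\omega+\ddb\varphi_i$ be K\"ahler forms with $\epsilon_i\downarrow0$, $\pi^*\beta\le\omega_i\le\omega$, and $\varphi_i\to\pi^*b$ locally uniformly. Then
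\[
\epsilon_i^{-d}\,\pi_*\frac{\omega_i^{d+k}}{(d+k)!}\longrightarrow V_F\frac{\beta^k}{k!}\qquad\text{in }L^1_{\rm loc}(U).
\]
\end{lemma}

\begin{proposition}\label{null}
Under the hypothesis of Theorem~\ref{infty}, $d\phi\circ\Ric^\sharp=0$ on $X$ for every $\phi\in R_X$.
\end{proposition}

\begin{proof}
Let $k=\dim Y$ and $d=n-k$. Choose algebraically independent homogeneous functions $\phi_1,\dots,\phi_k$, and let $\alpha$ be the sum of their weights. There is an invariant dense Zariski open set $Y^\circ\subset Y_{\rm reg}$ over which $\pi$ is a submersion and on which the $\phi_i$ are local coordinates. Shrink $U$ to a coordinate ball in $Y^\circ$. We first run the argument of \cite[Section 3.2]{XZ2} over $U$.

Put $\omega_s=e^{-2s}\Phi_s^*\omega$ and $F_s=e^{-2s}f\circ\Phi_s$. Then
\[
\omega_s=e^{-2s}\omega+\ddb\varphi_s,\qquad \varphi_s=2\int_0^se^{-2(s-r)}F_r\,dr .
\]
On $\pi^{-1}(U)$, for $s\ge0$, we have
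\[
\partial_s\omega_s=-2e^{-2s}\Phi_s^*\Ric(\omega)\le0,\qquad \partial_sF_s=-e^{-2s}R\circ\Phi_s\le0,
\]
and hence $|dF_s|^2_\omega\le|dF_s|^2_{\omega_s}\le2f$. So $F_s$ and $\varphi_s$ converge locally uniformly to the same continuous function. The limit is plurisubharmonic, hence constant on fibers, so it has the form $\pi^*b$. With $\beta=\ddb b$, we have $0\le\pi^*\beta\le\omega_s\le\omega$.

Let $\Omega=d\phi_1\wedge\dots\wedge d\phi_k$. Normalize norms so that $|\Omega|=1$ for the Euclidean metric on $U$. Let $D_s$ be the density of $e^{2ds}\pi_*(\omega_s^n/n!)$ with respect to Lebesgue measure in the coordinates $\phi_i$. Then
\begin{equation}\label{density}
D_s(y)=\int_{\pi^{-1}(y)}|\Omega|_{\omega_s}^{-2}\,\frac{(\Phi_s^*\omega)^d}{d!}=e^{2(\alpha-k)s}D_0(\Phi_sy),
\end{equation}
and the measure $(\Phi_s^*\omega)^d/d!$ has mass $V_F$ on each fiber. By Lemma~\ref{spec}(2) and \eqref{basic},
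\[
|\Omega|^2_{\omega_s}=e^{2(k-\alpha)s}|\Omega|^2\circ\Phi_s\le C(1+f)^{\alpha-k}.
\]
Therefore $D_s(y)$ has a positive lower bound independent of $s\ge0$.

By Berndtsson's theorem \cite[Theorem 1.2]{B1}, the direct image $\pi_*(K_{X/Y}\otimes L)$ is semipositive wherever $L$ is. Apply this to $L$ with the metric $dV$, whose curvature is $\Ric(\omega)$. It says that $-\log D_0$ is plurisubharmonic on the open set $\bigcup_{s\ge0}T\cdot\Phi_s(U)$. This function is $T$-invariant, so by \eqref{density}, $\log D_s(y)$ is concave in $s\ge0$. Being bounded below, it is nondecreasing.

By Lemma~\ref{XZ}, $D_s\to V_F\det\beta$ in $L^1_{\rm loc}$. Hence $D_s\le V_F\det\beta$ almost everywhere. On the other hand, $\omega_s\ge\pi^*\beta$ gives $|\Omega|_{\omega_s}^{-2}\ge\det\beta$. By \eqref{density}, equality holds almost everywhere, and so $|\Omega|_{\omega_s}$ is independent of $s\ge0$.

Differentiating at $s=0$, we find that the trace of $\Ric$ on $(\ker d\pi)^\perp$ vanishes over $U$. Since $\Ric\ge0$ there, $(\ker d\pi)^\perp$ lies in the kernel of $\Ric$. So $d\phi\circ\Ric^\sharp=0$ on $\pi^{-1}(U)$ for every $\phi\in R_X$. Holomorphic coordinates are harmonic, and a Ricci soliton is real analytic in harmonic coordinates (see \cite{Ko}). The identity therefore holds on all of $X$.
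\end{proof}

\begin{proof}[Proof of Theorem~\ref{infty}]
Let $\phi$ be a nonconstant homogeneous function of weight $\alpha$, and let $P$ be the part of lowest degree in its Taylor expansion at $q$. By Proposition~\ref{null}, $d\phi\circ(\nabla^2f)^\sharp=d\phi$. The terms of lowest degree give $w_i\partial_iP=\partial_iP$ for all $i$. So $P$ involves only variables of weight one, and $\ord_q\phi=\alpha$.

Fix $i\le j$. The $z_i$-axis of $W$ is closed and noncompact, so it is not contained in $\pi^{-1}(o)$. Hence some such $\phi$ restricts on it to $cz_i^r$ with $c\ne0$. Then $r\ge\ord_q\phi=\alpha=rw_i$, so $w_i\le1$. Thus $\Ric\ge0$ on $E_q$, and Theorem~\ref{trace} applies.
\end{proof}

\section{Finiteness and the Ricci Gap}

\subsection{Proof of Theorem~\ref{finite}}

We use three results.
\begin{enumerate}
\item[(a)] Every K\"ahler--Ricci shrinker of dimension $n$ satisfies $R\le C(n)$ \cite{LZ}. So $f\le\Lambda_0(n)$ on the critical set.
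\item[(b)] There is $m_n$, depending only on $n$, such that $L^{m_n}$ is $\pi$-very ample. This is Fujino's relative form of Koll\'ar's effective theorem \cite{Kol}; see \cite[Section 1]{Zh}.
\item[(c)] Let $T'\supset T_\CC$ be an algebraic torus acting effectively on $X$. Its Reeb cone is the open convex set of those $\eta$ that are positive on the weights of all nonconstant $T'$-eigenfunctions in $R_X$. On this cone the weighted volume
\[
\mathbb W(\eta)=\lim_{m\to\infty}m^{-n}\sum_\chi\dim H^0(X,L^m)_\chi\,e^{-\langle\chi,\eta\rangle/m}
\]
is strictly convex \cite[Section 5]{SZ}, and $\xi$ is a critical point of $\mathbb W$. The last statement is the K-polystability theorem of \cite{EZ} applied to product test configurations.
\end{enumerate}

\emph{Step 1: an embedding of bounded degree.}
Let $p$ be any critical point, with weights $w_i(p)$. By (b), the regular sections of $L^{m_n}$ generate $1$-jets at $p$. By \eqref{tau}, the levels $f(p)$ and $f(p)+w_i(p)/m_n$ therefore occur. Levels are nonnegative, so $w_i(p)\ge-m_n\Lambda_0$. Since $\sum_iw_i(p)\le n$, all these levels are at most some $\Lambda=\Lambda(n)$.

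Let $\mathcal V$ be the space of regular sections in $H^{\le\Lambda}_{m_n}$. By (b) and the choice of $\Lambda$, it separates every $T$-invariant subscheme of length two. The length-two subschemes that it does not separate form a closed $T_\CC$-invariant subset of the Hilbert scheme. If this subset were nonempty, it would contain a subscheme supported over $o$, by the properness of $\pi$. It would then contain a fixed point, by Borel's theorem, which is impossible. So $\mathcal V$ defines an injective immersion $X\to\PP(\mathcal V^*)$.

Let $\bar X$ be the closure of the image. Its homogeneous coordinate ring embeds in $\bigoplus_mH^{\le\Lambda}_{mm_n}$. By Lemma~\ref{count}(3),
\[
\deg\bar X\le n!\,(m_n/2\pi)^ne^\Lambda\mu(X)\le C(n).
\]
Since $\bar X$ is irreducible and spans $\PP(\mathcal V^*)$, we also have $\dim\mathcal V\le\deg\bar X+n\le C(n)$.

\emph{Step 2: finitely many fixed-point data.}
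Choose a homogeneous basis of $\mathcal V$. Let $T'\supset T_\CC$ be the identity component of the stabilizer of $\bar X$ in the diagonal torus of $PGL(\mathcal V^*)$. It is determined by which coefficients of the Chow form of $\bar X$ vanish. So only finitely many tori $T'$ occur.

By Zariski's main theorem, $X$ is an open subset of the normalization $\bar X^\nu$. Let $\lambda$ be a one-parameter subgroup of $T_\CC$ in the Reeb cone. Its fixed set $X^\lambda$ is compact, and hence is a union of connected components of the fixed set in $\bar X^\nu$. Moreover $X$ is exactly the set of $p\in\bar X^\nu$ with $\lim_{t\to0}\lambda(t)p\in X^\lambda$. Since $T'$ is connected and commutes with $\lambda$, it preserves $X$.

The $T'$-invariant varieties $\bar X$ of bounded degree form a family of finite type. Apply normalization, equivariant resolution, generic smoothness and Noetherian induction to this family. We obtain finitely many smooth projective $T'$-equivariant families, over connected bases, such that each $X$ is an invariant open subset of one of their fibers. The set $X^{T'}$ is compact, so it is a union of components of the fixed locus of that fiber.

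By the \emph{fixed-point data} of $X$ we mean the list, over the components $F$ of $X^{T'}$, of the weights of $TX|_F$ and of the mixed Chern numbers of its weight subbundles. These are locally constant in a smooth equivariant family. So only finitely many fixed-point data occur.

\emph{Step 3: the data determine $\xi$.}
Let $X_1$ and $X_2$ have the same torus $T'$ and the same fixed-point data. Suppose also that their soliton fields $\xi_1,\xi_2$ have the same sign ($+$, $0$ or $-$) on each weight in the data. We claim that $\xi_1=\xi_2$.

Take a $T'$-fixed point in the minimum set of the potential of $X_1$. The weights of local coordinates there are nonnegative on $\xi_1$. The weight of a nonconstant eigenfunction is a sum of these weights, and at least one summand is positive on $\xi_1$. So $\xi_2$ lies in the Reeb cone of $X_1$. By symmetry, both fields lie in both cones.

By relative Kodaira vanishing, $L^m$ has no higher cohomology for $m\ge0$. The Lefschetz formula \cite{Th} then expresses the character of $H^0(X_i,L^m)$ as a rational function on $T'$ that depends only on $m$ and the fixed-point data. Hence the two weighted volumes agree on the intersection of the Reeb cones. By (c), $\xi_1=\xi_2$.

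Thus only finitely many triples consisting of a torus, fixed-point data and a soliton field occur. Each component of the critical set of $f$ contains a $T'$-fixed point, and the Ricci eigenvalues are constant along the component. They are the numbers $1-\langle\chi,\xi\rangle$, where $\chi$ runs over the tangent weights at that point. This proves Theorem~\ref{finite}. \qed

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X$ is noncompact. By Theorem~\ref{finite}, there is $\varepsilon_n>0$ such that no Ricci eigenvalue at a critical point lies in $(-\varepsilon_n,0)$. The first hypothesis then gives $\Ric\ge0$ on $E_q$, and Theorem~\ref{trace} applies.

Suppose instead that $\Ric\ge0$ outside a compact set $K$. Take a nonconstant homogeneous function $\phi$, and apply Theorem~\ref{infty} with $U=\{|\phi|>\sup_K|\phi|\}$.
\end{proof}

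\begin{proof}[Proof of Corollary~\ref{cor}]
A noncompact split shrinker has a null direction of $\Ric$ at every point, which gives item 1. Along the $z_i$-axis at $q$ we have
\[
\Ric(\nabla f,\nabla f)=c_i(1-w_i)w_i^2|z_i|^2+O(|z_i|^3),\qquad c_i>0 .
\]
So the hypothesis of item 2 implies $\Ric\ge0$ on $E_q$. Item 3 follows from Theorem~\ref{main} and $R\ge0$.
\end{proof}

\begin{remark}
The known surfaces show what can be expected in Theorem~\ref{main}. On the FIK shrinker the positive weight at a top point is $\sqrt2$. The curvature tends to zero at infinity, so the second hypothesis cannot be relaxed to $\Ric\ge-\varepsilon g$ outside a compact set.

On the BCCD shrinker, the soliton field found in \cite{CCD} has weights $(w,w)$ at the node of the singular fiber, which is the minimum of $f$. It has weights $(2w,-w)$ at the two top points. Here $w\approx0.644$ solves
\[
\frac1w-\frac1{2(e^w-1)}=1 .
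\]
So $\Ric>0$ at the minimum, and a top point cannot be replaced by an arbitrary critical point. By the classification of surfaces, the best constant in dimension two is $\varepsilon_2=2w-1\approx0.29$.
\end{remark}

\end{document}
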